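\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\title{Toeplitz systems of low complexity with prescribed partial rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite odometer $G$ and every function $f$ with $f(n)/n\to\infty$, we construct a strictly ergodic Toeplitz subshift over $G$ which is not partially rigid, has topological rank two and has word complexity $o(f)$. Both bounds are optimal, and the system is mixing on the orthogonal complement of $L^2(G)$. More generally, every Cantor minimal system is strongly orbit equivalent to a subshift of complexity $o(f)$ all of whose invariant measures have a prescribed partial rigidity rate in $[0,1]$. The topological rank grows by at most one, and the subshift is Toeplitz whenever the equivalence class allows it. When the set of ergodic measures is $\sigma$-compact, we determine all functions on it that occur as partial rigidity rates.
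\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is partial rigidity of Toeplitz systems and of other Cantor minimal systems. A measure-preserving system $(X,T,\mu)$ is partially rigid if, for some $\alpha>0$ and some sequence $t_i\to\infty$, every measurable set $A$ satisfies $\liminf_i\mu(A\cap T^{-t_i}A)\ge\alpha\mu(A)$. The notion is due to Friedman \cite{Fri89}, and the case $\alpha=1$ is the rigidity of Furstenberg and Weiss \cite{FW78}. The best constant $\alpha$ is called the partial rigidity rate, see \cite{DMR25}. Systems that are simple enough are always partially rigid. Danilenko \cite{Dan16} proved this for exact finite rank, and Creutz \cite{Cre26} for subshifts whose word complexity $P_X$ satisfies $\liminf P_X(n)/n<\infty$.

Bruin, Karpel, Oprocha and Radinger \cite{BKOR25} showed that zero entropy is not enough, even for Toeplitz systems. They found a Toeplitz system of zero entropy with no partially rigid invariant measure. We show that this already happens at the lowest possible complexity and rank. Given any $f$ with $f(n)/n\to\infty$ and any infinite odometer $G$, there is such a system over $G$ with $P_X=o(f)$ and topological rank two. Moreover, its correlations tend to zero on the orthogonal complement of $L^2(G)$.

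This is a special case of a realization theorem. Every Cantor minimal system $Y$ is strongly orbit equivalent to a binary subshift $X$ with $P_X=o(f)$ and $\rank X\le\rank Y+1$, all of whose invariant measures have a given rate $\delta\in[0,1]$. The additional unit of rank cannot be avoided in general, and $X$ is Toeplitz whenever $Y$ has an infinite odometer factor. The cases $0<\delta<1$ and $\delta=1$ answer the first questions of Problems 1 and 5 in \cite[Section 6]{BKOR25}. The rate may also depend on the measure. If the ergodic measures form a $\sigma$-compact set, then the possible rate functions are exactly those whose sets $\{\delta\ge c\}$ are all $G_\delta$.

The closest earlier results are the following. Creutz \cite{Cre26} constructed mixing rank-one subshifts of complexity $o(f)$, which are not minimal. Cecchi-Bernales and Donoso \cite{CD22,CD26} obtained complexity $o(f)$ in every strong orbit equivalence class, and for Toeplitz subshifts with any simplex of invariant measures, without prescribing rigidity properties. Donoso, Maass and Radi\'c \cite{DMR25} realized every number in $[0,1]$ as the rate of a system which need not be ergodic. Radi\'c constructed minimal subshifts with finitely many distinct rates \cite{Rad24}, and showed that the rates of constant length substitutions are dense in $[0,1]$ \cite{Rad26}. If neither complexity nor rank is to be controlled, some of our existence statements also follow from the model theorems of Downarowicz and Lacroix \cite{DL98}, Ormes \cite{Orm97}, and Kornfeld and Ormes \cite{KO06}.

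Our construction is carried out on Bratteli diagrams and borrows three ideas. As in \cite{CD22}, we insert into a given diagram new levels with few but very high towers. As in Ornstein's construction \cite{Orn72}, each copy of a long tower is displaced by a variable number of spacers; here the spacer is itself a tower. The displacements are not random but follow $p$-additive sequences modulo $p$, of the kind used in \cite{Rad26}. Such sequences have both small correlations and linear complexity.

The paper is organized as follows. Section~\ref{sec:prelim} collects what we need on rigidity and Bratteli diagrams. In Section~\ref{sec:BD} we prove the realization theorem. In Section~\ref{sec:Toeplitz} we prove the mixing property in the Toeplitz case, show that the bounds are optimal, and describe the rate functions. Section~\ref{sec:OP} lists some open problems. The main results are Theorems~\ref{thm:main}, \ref{thm:mixing}, \ref{thm:functions} and Corollary~\ref{cor:toeplitz}.

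\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$. For a Cantor minimal system $(X,T)$, we denote by $\M(X)$ the simplex of invariant Borel probability measures. For a subshift $X$, we denote by $P_X(n)$ the number of its words of length $n$.

\subsection{Bratteli diagrams and Toeplitz systems}

We refer to \cite{DP22} and \cite{Dow05} for the facts in this subsection. By \cite{HPS92}, the Cantor minimal systems are, up to conjugacy, the Vershik maps of simple properly ordered Bratteli diagrams with infinite path space. Let $V_n$ be the vertex sets of such a diagram, and let $F_n$ be the incidence matrices, with rows indexed by $V_n$ and columns by $V_{n-1}$. The vectors of heights are given by $h_0=1$ and $h_n=F_nh_{n-1}$.

A vertex $v\in V_n$ determines a tower $X_n(v)$ made of $h_n(v)$ clopen \emph{floors}. The partitions into floors refine each other and generate the topology, and $\min h_n\to\infty$. We write $\tau_n(x)$ for the vertex whose tower contains $x$, and $\hgt_n(x)\in\{0,1,\dots\}$ for the number of the floor containing $x$. The \emph{topological rank} $\rank X$ is the least value of $\liminf|V_n|$ over all diagrams representing $X$. The systems of rank one are the odometers.

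Two Cantor minimal systems are \emph{strongly orbit equivalent} if some homeomorphism maps orbits onto orbits and each of its two orbit cocycles has at most one point of discontinuity. By \cite{GPS95}, this holds if their unordered diagrams are telescopings of a common diagram. Invariant measures correspond to consistent systems of weights on floors, so the common diagram also yields an affine homeomorphism between the two simplices.

Let $\gamma_n$ be the greatest common divisor of the entries of $h_n$. The rotation on $\Z/q\Z$ is a factor of $X$ if and only if $q$ divides some $\gamma_n$. Thus $G_X=\varprojlim\Z/\gamma_n\Z$ is the largest odometer factor of $X$, possibly finite. It is an invariant of strong orbit equivalence. A \emph{Toeplitz system} is the orbit closure of a non-periodic sequence in which every symbol repeats periodically. For a Toeplitz system, $G_X$ is infinite and is the maximal equicontinuous factor.

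\begin{lem}\label{lem:affine}
Let $\phi\colon\M(X)\to[0,1]$ be continuous and affine, and let $\eps>0$. For all large $n$ there is $\theta\colon V_n\to[0,1]$ such that $|\phi(\mu)-\sum_w\theta(w)\mu(X_n(w))|\le\eps$ for all $\mu\in\M(X)$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem there is a locally constant $\xi$ with $|\phi(\mu)-\int\xi\,d\mu|\le\eps/3$ for all $\mu$. For large $n$ it is constant on the floors of level $n$. Then $\int\xi\,d\mu=\sum_w\theta_0(w)\mu(X_n(w))$, where $\theta_0(w)$ is the average of $\xi$ over the floors of $X_n(w)$. Empirical measures along towers accumulate only on invariant measures, so $-2\eps/3\le\theta_0\le1+2\eps/3$ for large $n$. Truncate $\theta_0$ to $[0,1]$.
\end{proof}

\subsection{Partial rigidity}

\begin{dfn}
A measure $\mu\in\M(X)$ is \emph{$\alpha$-rigid} along a sequence $t_i\to\infty$ if $\liminf_i\mu(A\cap T^{-t_i}A)\ge\alpha\mu(A)$ for all Borel sets $A$. The \emph{partial rigidity rate} $\delta(\mu)$ is the supremum of all $\alpha\ge0$ for which such a sequence exists. The measure is \emph{partially rigid} if $\delta(\mu)>0$, and \emph{rigid} if it is $1$-rigid along some sequence.
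\end{dfn}

Fix a diagram for $X$ and put
\[
\rho_{k,n}(\mu)=\mu\{x: x\text{ and }T^nx\text{ lie in the same floor of level }k\}.
\]
This is continuous in $\mu$ and non-increasing in $k$. The next lemma is a form of results in \cite{Dan16} and \cite[Theorems A and B]{DMR25}.

\begin{lem}\label{lem:rho}
Let $\mu\in\M(X)$.
\begin{enumerate}
\item[(a)] For every $k$ we have $\delta(\mu)\le\limsup_n\rho_{k,n}(\mu)$.
\item[(b)] If $\mu$ is ergodic, $k_i,t_i\to\infty$ and $\liminf_i\rho_{k_i,t_i}(\mu)\ge\alpha$, then $\mu$ is $\alpha$-rigid along $(t_i)$.
\end{enumerate}
In particular, $\delta(\mu)=\inf_k\limsup_n\rho_{k,n}(\mu)$ for ergodic $\mu$.
\end{lem}

\begin{proof}
For (a), sum the defining inequality over the floors of level $k$. For (b), let $W_i$ be the set defining $\rho_{k_i,t_i}$. The set $W_i\setminus T^{-1}W_i$ lies in the top floors of level $k_i$, so $\mu(W_i\triangle T^{-1}W_i)\to0$. Every weak limit point of $1_{W_i}$ in $L^2(\mu)$ is therefore invariant, hence a constant that is at least $\alpha$. If $A$ is clopen, then $A\cap W_i\subset A\cap T^{-t_i}A$ for large $i$. This proves the inequality for clopen sets, and it extends to Borel sets by approximation.
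\end{proof}

\section{Rigidity on Bratteli diagrams}\label{sec:BD}

From now on $f\colon\N\to(0,\infty)$ is any function with $f(n)/n\to\infty$. This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $Y$ be a Cantor minimal system, and let $\phi_k\colon\M(Y)\to[0,1]$, $k\in\N$, be continuous affine functions. There are a minimal subshift $X\subset\{0,1\}^{\Z}$, strongly orbit equivalent to $Y$, and an affine homeomorphism $\mu\mapsto\mu^*$ of $\M(X)$ onto $\M(Y)$ with the following properties.
\begin{enumerate}
\item[(i)] $P_X(n)/f(n)\to0$.
\item[(ii)] $\rank X\le\rank Y+1$.
\item[(iii)] If $G_Y$ is infinite, then $X$ is a Toeplitz system with maximal equicontinuous factor $G_Y$.
\item[(iv)] $\delta(\mu)\le\limsup_k\phi_k(\mu^*)$ for all $\mu\in\M(X)$, with equality for ergodic $\mu$.
\item[(v)] If all $\phi_k$ are equal to a constant $\delta$, then every $\mu\in\M(X)$ has rate $\delta$, and all these measures are $\delta$-rigid along one sequence.
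\end{enumerate}
\end{thm}

\subsection{Two combinatorial lemmas}

The first lemma provides the new levels of the diagram.

\begin{lem}\label{lem:lattice}
Let $h\in\N^r$, $g=\gcd(h)$, $\kappa\in\{0,1\}$ and $p\in\N$, and let $C\subset(0,\infty)^r$ be finite. For every large $m$, and every multiple $q$ of $g$ that is large enough in terms of $m$, there are vectors $u_0$ and $b_{v,i}$ $(1\le v\le r$, $1\le i\le m)$ in $\N^r$ such that, with $u_v=\sum_ib_{v,i}$:
\begin{enumerate}
\item[(a)] $b_{v,1}=\dots=b_{v,m-1}$, and $u_0\cdot h=b_{v,i}\cdot h=q$, except that $b_{r,m}\cdot h=q-\kappa g$;
\item[(b)] $u_0,\dots,u_r$ generate $\Z^r$ if $\kappa=1$, and generate $\{b\in\Z^r: q\mid b\cdot h\}$ if $\kappa=0$;
\item[(c)] the vectors $u_v+(p-1)u_0$, $1\le v\le r$, form a basis of $\R^r$ in which every element of $C$ has positive coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
Choose rational points $y_1,\dots,y_r$ of the simplex $\{y\in(0,\infty)^r:y\cdot h=1\}$ so close to its vertices that they form a basis in which all elements of $C$ have positive coordinates. Let $L$ be a common denominator, and put $a_v=L(y_v-y_1)$. The vectors $a_2,\dots,a_r$ are linearly independent and lie in the lattice $\Gamma=\{b\in\Z^r:b\cdot h=0\}$. Hence $\Gamma$ has a basis $z_1,\dots,z_{r-1}$ such that $a_v\in\Z z_1+\dots+\Z z_{v-1}$ for all $v$. Fix $z\in\Z^r$ with $z\cdot h=g$, and put $z_r=-\kappa z$.

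Note that $g$ divides $L=Ly_1\cdot h$. Write $q=QL+q_0$ with $0\le q_0<L$, and set
\[
u_0=QLy_1+(q_0/g)z,\qquad b_{v,i}=u_0+Qa_v\quad(i<m),\qquad b_{v,m}=u_0+Qa_v+z_v.
\]
As $q\to\infty$ we have $u_0/q\to y_1$ and $b_{v,i}/q\to y_v$. So these vectors are positive for large $q$, and (a) holds. Since $u_v-mu_0=mQa_v+z_v$, induction on $v$ shows that $u_0,\dots,u_r$ generate the same group as $u_0,z_1,\dots,z_r$. This gives (b). Finally, $(u_v+(p-1)u_0)/(mq)$ tends to $y_v+\frac{p-1}{m}y_1$ as $q\to\infty$, and this is close to $y_v$ for large $m$. Condition (c) is open, so it holds.
\end{proof}

The second lemma provides the displacements. Let $p\ge5$ be a prime with $p\equiv2\pmod3$, and let $1\le j<J$. For $\alpha=(\alpha_0,\dots,\alpha_{J-1})\in\{0,1\}^J$ with $\alpha_l=0$ for $l<j$, define the \emph{code word} $\Omega_\alpha\colon[0,p^J)\to\{0,\dots,p-1\}$ by
\[
\Omega_\alpha(a)=\sum_{l<J}(a_l^3+\alpha_la_l)\bmod p,\qquad\text{where } a=\sum_{l<J}a_lp^l,\quad 0\le a_l<p.
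\]
There are $2^{J-j}$ code words.

\begin{lem}\label{lem:code}
The code words have the following properties.
\begin{enumerate}
\item[(a)] Let $s,e\in\Z$ and $(\beta,s)\ne(\alpha,0)$. Then $\Omega_\beta(a+s)-\Omega_\alpha(a)=e$ for at most $4p^{J-1}$ values of $a$ with $0\le a,\,a+s<p^J$.
\item[(b)] If $\alpha\ne\beta$, then $(\Omega_\alpha(a),\Omega_\beta(a))$ takes each of its $p^2$ possible values equally often.
\item[(c)] For $0\le i\le j$ there are $p$ words of length $p^i$ such that every code word is a concatenation of them.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By symmetry assume $0\le s<p^J$. If $s>0$, let $s_l$ be its lowest non-zero digit. If $s=0$, choose $l$ with $\alpha_l\ne\beta_l$. Fix all digits of $a$ except $a_l$. The digits of $a+s$ below position $l$ are then fixed, and those above it depend only on whether $a_l+s_l\ge p$. In each of these two cases the difference is congruent modulo $p$ to
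\[
(a_l+s_l)^3-a_l^3+(\beta_l-\alpha_l)a_l+\text{const}.
\]
This polynomial in $a_l$ has degree one or two, so each case gives at most two solutions.

(b) Choose $l\ge1$ with $\alpha_l\ne\beta_l$, and fix all digits except $a_0$ and $a_l$. Modulo $p$, the difference $\Omega_\beta-\Omega_\alpha$ determines $a_l$. Then $\Omega_\alpha$ determines $a_0$, since cubing is a bijection of $\Z/p\Z$.

(c) Take the words $(c+\sum_{l<i}a_l^3\bmod p)_{0\le a<p^i}$ for $0\le c<p$.
\end{proof}

\subsection{The construction}\label{sec:construction}

Fix a diagram for $Y$ with data $V_n,F_n,h_n,\gamma_n$. After telescoping we may assume that all entries of $F_n$ are at least $2$ for $n\ge2$, and that $|V_n|=\rank Y$ for $n\ge1$ if the rank is finite. Let $\kappa=0$ if $G_Y$ is infinite, and $\kappa=1$ otherwise. Put $\eps_k=4^{-k}$.

Level $k$ of the new diagram is described by an index $n_k$, a prime $p_k\equiv2\pmod3$, and integers $m_k,q_k$ with
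\[
p_k>1/\eps_k,\qquad m_k\ge p_k/\eps_k,\qquad q_k\ge2\gamma_{n_k},
\]
together with the vectors given by Lemma~\ref{lem:lattice} for $h=h_{n_k}$ and $C$ the set of rows of $F_{n_k+1}$. If $\kappa=0$, we take $q_k$ to be one of the numbers $\gamma_n$. With $r_k=|V_{n_k}|$, the level has $r_k+1$ vertices, which we call \emph{tiles}. They are the \emph{spacer} $S$, associated with $u_0$, and the \emph{long tiles} $U_1,\dots,U_{r_k}$, associated with $u_1,\dots,u_{r_k}$. Their heights, also called lengths, will be $|S|=q_k$ and $|U_v|=u_v\cdot h_{n_k}$. All these lengths lie in $[q_k,m_kq_k]$.

For $k=1$ take $n_1=1$ and any such $p_1,m_1,q_1$ with $q_1>r_1+1$. Join each tile to the root by as many edges as its length.

We now describe \emph{stage $k$}, in which the tiles of level $k+1$ are defined as words in the tiles of level $k$. We drop the index $k$ and mark the data of level $k+1$ with a prime. In particular $h'=h_{n_{k+1}}$. A \emph{slot of type $v$} is one of the words
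\[
[v,e]=S^e\,U_v\,S^{p-1-e},\qquad 0\le e<p.
\]
Its length $\ell_v$ does not depend on $e$. We have $mq\le\ell_v\le2mq$, and $\ell_v=\ell_1$ for $v<r$.

\smallskip\noindent\emph{Step 1: the index $n_{k+1}$.}
We choose $n_{k+1}$ so large that each row $c_w$ of $F_{n_{k+1}}\cdots F_{n_k+1}$ can be written as
\begin{equation}\label{eq:decomp}
c_w=\sum_{v=1}^r x_{wv}\bigl(u_v+(p-1)u_0\bigr)+y_wu_0,\qquad x_{wv},y_w\in\N,\quad y_wq\le\eps h'(w).
\end{equation}
This is possible for the following reason. For large $n_{k+1}$, the row $c_w$ lies in the group of Lemma~\ref{lem:lattice}(b), because for $\kappa=0$ the number $q$ divides $c_w\cdot h_{n_k}=h'(w)$. The vectors $u_v+(p-1)u_0$ generate a subgroup of finite index in $\Z^r$. So $c_w-y_wu_0$ belongs to this subgroup for some $y_w\ge1$ not exceeding the index. By Lemma~\ref{lem:lattice}(c), the coordinates of $c_w$ in this basis tend to infinity with $n_{k+1}$, uniformly in $w$. The same is true of $h'(w)$, and \eqref{eq:decomp} follows.

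We also require that Lemma~\ref{lem:affine} gives a function $\theta\colon V_{n_{k+1}}\to[0,1]$ for $\phi_k$ and $\eps$.

\smallskip\noindent\emph{Step 2: constants.}
Choose $p'$ and $m'$, put $\Lambda=2\max h'$, and choose integers $H$ and $d$ with
\begin{equation}\label{eq:H}
H\ge2mq/\eps,\qquad H>1+m'^2r^6/\eps^2,\qquad 2^d\ge(r'm'+1)\,p\Lambda H.
\end{equation}
The second condition is used only in Section~\ref{sec:Toeplitz}.

\smallskip\noindent\emph{Step 3: the length $q'$.}
Given $q'$, let $J$ be the largest integer with $\Lambda Hp^J\le q'$, and let $j=J-d$. We choose $q'$ so large that Lemma~\ref{lem:lattice} applies, $j\ge1$, and
\begin{equation}\label{eq:f}
\frac{f(n)}{n}\ge(k+1)\max\bigl\{8r'^2p'^3m',\ (r'+1)^2m'\Lambda Hp^{d+1}\bigr\}\qquad\text{for all }n\ge p^j.
\end{equation}
This is possible because the right-hand side does not depend on $q'$.

\smallskip\noindent\emph{Step 4: the words.}
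A \emph{brick} of type $v$ with code word $\Omega_\alpha$ is the word
\[
[v,\Omega_\alpha(0)]\,[v,\Omega_\alpha(1)]\cdots[v,\Omega_\alpha(p^J-1)].
\]
We make one \emph{block} for each of the $r'm'+1$ vectors $u_0'$, $b'_{w,i}$; vectors with different indices get different blocks even if they are equal. For such a vector $b$ put
\[
x_v=\sum_wb(w)x_{wv},\qquad y=\sum_wb(w)y_w,\qquad \theta(b)=\frac{\sum_wb(w)h'(w)\theta(w)}{b\cdot h'}.
\]
Then $x_v,y\ge\sum_wb(w)\ge q'/\Lambda\ge Hp^J$. Put $N_v=\lfloor x_v/p^J\rfloor-1$. The block of $b$ is
\begin{equation}\label{eq:block}
S^{p^J}\;\bigl(\text{bricks, of which $N_v$ have type $v$}\bigr)\;\prod_{v=1}^r[v,0]^{x_v-N_vp^J}\;S^{y-p^J}.
\end{equation}
For each $v$, we call $\lfloor\theta(b)N_v\rfloor$ of its bricks of type $v$ \emph{repeated}. They are placed consecutively and share one code word. Apart from this, no two bricks, in the same block or in different blocks, have the same code word, and the order of the bricks is arbitrary.

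The block consists of $x_v$ slots of each type $v$ and $y$ further spacers. By \eqref{eq:decomp} its length is $b\cdot h'\le q'$. So it contains at most $q'/p^J<p\Lambda H$ bricks, and by \eqref{eq:H} there are enough code words.

Finally, $S'$ is the block of $u_0'$, and $U'_w$ is the concatenation of the blocks of $b'_{w,1},\dots,b'_{w,m'}$. These words define the edges between levels $k$ and $k+1$ and their order. This completes stage $k$.

Every tile of level $k+1$ contains all tiles of level $k$, and begins and ends with $S$. The new diagram is therefore simple and properly ordered. Let $(X,T)$ be its Bratteli--Vershik system.

\subsection{Topological properties}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iii)]
\emph{Strong orbit equivalence and rank.} Let $A_k$ be the matrix with rows $u_0,\dots,u_{r_k}$. Let $B_k$ be the matrix whose row $w$ lists the coefficients of $u_0,\dots,u_{r_k}$ in \eqref{eq:decomp}. Both have positive integer entries. We have $B_kA_k=F_{n_{k+1}}\cdots F_{n_k+1}$, while $A_{k+1}B_k$ is the incidence matrix of stage $k$. So the diagram with matrices $h_1,A_1,B_1,A_2,B_2,\dots$ telescopes to diagrams of both $X$ and $Y$. This gives the strong orbit equivalence and the map $\mu\mapsto\mu^*$. Property (ii) is clear.

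\emph{Expansiveness.} Number the tiles of level $1$ from $1$ to $r_1+1$, and label the floors of the $i$-th tile by the word $1^i0\cdots0$ of the appropriate length. The resulting binary itinerary of a point determines the decomposition of its orbit into tiles of level $1$.

Suppose that the decomposition into tiles of level $k$ is known. Consecutive long tiles are separated by at most $2(p-1)$ spacers if they belong to the same block, and by at least $2p^J$ spacers otherwise. So we know the first long tile of each block. The gaps between the first $p^J$ long tiles determine the code word of the first brick up to an additive constant. By Lemma~\ref{lem:code}(b) they determine this code word, and with it the block and its position. Each block has a unique place in a unique tile of level $k+1$, so the decomposition of level $k+1$ is determined. Hence itineraries separate points, and we identify $X$ with a subshift of $\{0,1\}^{\Z}$.

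\emph{The Toeplitz property.} If $\kappa=0$, all blocks of stage $k$ have length $q'$, and they begin and end with $S$. In the itinerary of the minimal path, the word $SS$ therefore occupies the positions $[-q,q)+iq'$ for all $i\in\Z$. As $q_k\to\infty$, this itinerary is a Toeplitz sequence. Since $G_X=G_Y$, we get (iii).

\emph{Complexity.} Let $k\ge2$ and $q\le n\le q'$. Suppose first that $n\le p^jq$. Take the least $i\ge0$ with $n\le p^iq$, so that $i\le j$ and $p^iq\le pn$. Let $\mathcal W$ consist of the words $S^{p^i}$ and $[v,0]^{p^i}$, and of the words $[v,e_1]\cdots[v,e_{p^i}]$ where $e_1\cdots e_{p^i}$ is one of the words in Lemma~\ref{lem:code}(c). Then $|\mathcal W|\le2rp$, and all these words have length between $n$ and $2mpn$.

By \eqref{eq:block}, every point of $X$ is a concatenation of words from $\mathcal W$ and of powers of $S$ and $[v,0]$ with exponent at least $p^i$. So every word of length $n$ occurs in some product $WW'$ with $W,W'\in\mathcal W$, starting inside $W$. Thus $P_X(n)\le8r^2p^3mn$, which is at most $f(n)/k$ by \eqref{eq:f} at stage $k-1$.

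If $p^jq<n\le q'$, every word of length $n$ lies in two consecutive tiles of level $k+1$. Since $q'<\Lambda Hp^{J+1}<\Lambda Hp^{d+1}n$, condition \eqref{eq:f} gives $P_X(n)\le(r'+1)^2m'q'\le f(n)/k$. This proves (i).
\end{proof}

\subsection{The partial rigidity rate}

Each orbit is cut into occurrences of blocks of stage $k$. If a Borel set occupies at most a proportion $c$ of every such occurrence, then it has measure at most $c$ for every $\mu\in\M(X)$. We use this observation, and its analogue for bricks, without further comment.

Call $x$ \emph{$k$-good} if it lies in a long tile of level $k$ that belongs to a brick. Consider a block \eqref{eq:block}. The $y$ extra spacers occupy a proportion at most $\eps$ by \eqref{eq:decomp}. The slots outside the bricks occupy at most $2/H\le\eps$, and the spacers inside slots at most $p/m\le\eps$. Hence
\begin{equation}\label{eq:good}
\text{the points that are not $k$-good occupy at most a proportion $3\eps_k$ of each block.}
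\end{equation}

Let $R_k$ be the union of the repeated bricks of stage $k$. Since bricks fill a proportion at least $1-2\eps$ of the block of $b$, and $x_v\ge Hp^J$, the set $R_k$ occupies a proportion between $\theta(b)-3\eps$ and $\theta(b)$ of this block. Let $X(b)\subset X$ be the union of the floors of this block. By the definition of $\mu^*$, the tower of $w\in V_{n_{k+1}}$ in $Y$ has measure $\sum_b\mu(X(b))\,b(w)h'(w)/(b\cdot h')$. Together with the choice of $\theta$, this gives
\begin{equation}\label{eq:R}
|\mu(R_k)-\phi_k(\mu^*)|\le4\eps_k\qquad\text{for all }\mu\in\M(X).
\end{equation}

Fix $n\ge1$ and put $\Delta_k(x)=\hgt_k(T^nx)-\hgt_k(x)$. Suppose that $x$ and $T^nx$ are both $k$-good. Let $x$ lie in slot number $a$ of an occurrence $Z$ of a brick with code word $\Omega_\alpha$. Let $T^nx$ lie in slot number $a+s$ of an occurrence $Z'$ of a brick with code word $\Omega_\beta$. We say that $x$ is \emph{$k$-displaced} if $(\beta,s)\ne(\alpha,0)$.

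The position of $T^nx$ in $Z'$ minus the position of $x$ in $Z$ is a number $D$ that depends only on $Z$, $Z'$ and $n$. If both bricks have slots of the same length $\ell$, then
\begin{equation}\label{eq:D}
D=s\ell+\bigl(\Omega_\beta(a+s)-\Omega_\alpha(a)\bigr)q+\Delta_k(x).
\end{equation}
Finally, call $x$ \emph{$k$-close} if $\tau_k(x)=\tau_k(T^nx)$ and $|\Delta_k(x)|<q_k$.

\begin{lem}\label{lem:close}
For all $n,k\ge1$ there is a set $E_k$, with $\mu(E_k)\le22\eps_k$ for all $\mu\in\M(X)$, such that every $k$-close point $x\notin E_k$ is $(k+1)$-close and satisfies one of the following:
\begin{enumerate}
\item[(a)] $\Delta_{k+1}(x)=\Delta_k(x)$;
\item[(b)] $x\in R_k$ and $q_k\le|\Delta_{k+1}(x)|<q_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_k$ consist of the points $x$ such that $x$ or $T^nx$ is not $k$-good, and of the points that are both $k$-close and $k$-displaced. The first set has measure at most $6\eps$ by \eqref{eq:good}.

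To estimate the second set, fix an occurrence $Z$ of a brick of type $v$. If $x\in Z$ belongs to this set, then $Z'$ also has type $v$, and $T^nZ$ meets at most two such occurrences. Fix one of them. By \eqref{eq:D} we have $|D-s\ell_v|<pq\le\ell_v/2$, which determines $s$. Moreover, the integer $\Omega_\beta(a+s)-\Omega_\alpha(a)$ differs from $(D-s\ell_v)/q$ by less than $1$, so it has at most two possible values. By Lemma~\ref{lem:code}(a), there are at most $8p^{J-1}$ possible slots $a$. So the second set occupies at most a proportion $16/p\le16\eps$ of $Z$.

Now let $x\notin E_k$ be $k$-close. Then $\alpha=\beta$ and $s=0$, so $D=\Delta_k(x)$. Since the two bricks have the same code word, they belong to the same block, and hence to the same tile of level $k+1$. So $x$ is $(k+1)$-close. If they are the same brick of this block, (a) holds. Otherwise both are repeated, and $\Delta_{k+1}(x)-\Delta_k(x)$ is a non-zero multiple of $p^J\ell_v\ge2q$. This gives (b).
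\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv) and (v)]
Let $\mu\in\M(X)$, $K\ge1$ and $n\ge q_K$. Define $k(n)$ by $q_{k(n)}\le n<q_{k(n)+1}$. For almost every $x$ we have $\Delta_k(x)=n$ for all large $k$, because the top $n$ floors of the towers of level $k$ have measure at most $n/q_k$.

Take such an $x$ outside $\bigcup_{k\ge K}E_k$, and suppose that $x$ and $T^nx$ lie in the same floor of level $K$. By Lemma~\ref{lem:close}, $x$ is $k$-close for all $k\ge K$. Since $\Delta_K(x)=0$, there is a last $k\ge K$ with $\Delta_{k+1}(x)\ne\Delta_k(x)$. For this $k$ we have $\Delta_{k+1}(x)=n$, and alternative (b) holds. Hence $k=k(n)$ and $x\in R_{k(n)}$. We have shown that
\[
\rho_{K,n}(\mu)\le\mu(R_{k(n)})+22\sum_{k\ge K}\eps_k.
\]
Let $n\to\infty$ and then $K\to\infty$. By Lemma~\ref{lem:rho}(a) and \eqref{eq:R}, we get $\delta(\mu)\le\limsup_k\phi_k(\mu^*)$.

For the lower bound put $t_k=p^J\ell_1\ell_r$, with the data of stage $k$. For each $v$, this is the total length of a whole number of bricks of type $v$, and this number is at most $2mq\le\eps H$. So in each block, $T^{t_k}$ maps all but at most $\eps H$ of the repeated bricks of type $v$ onto identical bricks. Since $x_v\ge Hp^J$, the exceptional bricks occupy at most a proportion $\eps$ of the block. Thus
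\[
\rho_{k,t_k}(\mu)\ge\mu(R_k)-\eps_k\ge\phi_k(\mu^*)-5\eps_k.
\]
For ergodic $\mu$, Lemma~\ref{lem:rho}(b) along a suitable subsequence gives equality in (iv). If $\phi_k\equiv\delta$, it shows that every ergodic measure is $\delta$-rigid along $(t_k)$. By the ergodic decomposition and Fatou's lemma, so is every invariant measure. This proves (v).
\end{proof}

\section{Rigidity for Toeplitz systems}\label{sec:Toeplitz}

\subsection{Mixing beyond the odometer}

A Toeplitz system is never mixing, because it has an odometer factor. We show that this can be the only obstruction.

\begin{thm}\label{thm:mixing}
Suppose that $G=G_Y$ is infinite and $\phi_k\equiv0$. The subshift $X$ in Theorem~\ref{thm:main} can be chosen so that every ergodic $\mu\in\M(X)$ satisfies
\begin{equation}\label{eq:mixing}
\lim_{n\to\infty}\int\eta\cdot\xi\circ T^n\,d\mu=0\qquad\text{for all }\xi,\eta\in L^2(\mu)\text{ with }\E(\xi\mid G)=0.
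\end{equation}
\end{thm}

\begin{proof}
We take $\theta\equiv0$, so that no brick is repeated, and we specify the order of the bricks. Since $\kappa=0$, all slots of stage $k$ have the same length $\ell$, which is a multiple of $q$.

Fix a long tile $U'_w$. Its first $m'-1$ blocks come from equal vectors. They therefore contain the same number $N_v$ of bricks of type $v$, and these bricks fill the same interval $I\subset[0,q')$. Put $N=\sum_vN_v$ and $\lambda_w(v)=N_v/N$. For $i\ne i'$ less than $m'$, let $\lambda_{ii'}(v,v')$ be the proportion of the $N$ places at which block $i$ has a brick of type $v$ and block $i'$ has one of type $v'$. We order the bricks so that
\begin{equation}\label{eq:indep}
\sum_{v,v'}|\lambda_{ii'}(v,v')-\lambda_w(v)\lambda_w(v')|\le\eps\qquad\text{for all such }i,i'.
\end{equation}
Such orders exist. For independent uniformly random orders, $N\lambda_{ii'}(v,v')$ is hypergeometric with mean $N\lambda_w(v)\lambda_w(v')$ and variance at most $N$. By Chebyshev's inequality, \eqref{eq:indep} fails with probability at most $m'^2r^6/(\eps^2N)$. This is less than $1$ by \eqref{eq:H}, as $N\ge H-1$.

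Let $\mu$ be ergodic. Let $\xi,\eta\colon X\to[-1,1]$ be constant on the floors of level $K$. We will prove that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\Bigl|\int\eta\cdot\xi\circ T^n\,d\mu\Bigr|=O\bigl(\|\E(\xi\mid G)\|_{L^2(\mu)}\bigr).
\end{equation}
Here and below the implied constants are absolute. By homogeneity in $\xi$, \eqref{eq:goal} then holds for every real locally constant $\xi$, and \eqref{eq:mixing} follows by approximation in $L^2(\mu)$.

For $k\ge K$, let $\xi^k_v\colon\Z\to\R$ list the values of $\xi$ along the tile $U_v$ of level $k$ on $[0,mq)$, and let it vanish elsewhere. Define $\eta_v^k$ in the same way. The \emph{mean block} is the $q$-periodic function
\[
\bar\xi^k_v(t)=\frac1m\sum_{e\in\Z}\xi^k_v(t+eq).
\]
For functions on a finite interval, and for periodic functions, $\|\cdot\|$ is the root mean square and $\langle\cdot,\cdot\rangle$ the corresponding inner product.

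\smallskip\noindent\textbf{Claim 1.} \emph{Let $k>K$, and let $c_e\in[0,4/p]$, $|e|<p$, be weights with sum $\sigma\le1$. Then}
\[
\sum_{t\in\Z}\Bigl|\sum_ec_e\,\xi^k_v(t+eq)-\sigma\,\bar\xi^k_v(t)1_{[0,mq)}(t)\Bigr|^2=O(\eps_{k-1})\,mq.
\]

We prove this for the tile $U'_w$ of level $k+1$, where $k\ge K$. On $[0,\ell)$ define
\[
\psi_v(t)=\frac1p\sum_{e=0}^{p-1}\xi^k_v(t-eq),\qquad\Psi=\sum_v\lambda_w(v)\psi_v.
\]
Regard $\Psi$ as a function on $I$ by repeating it in every slot. For $i<m'$, let $\xi_{(i)}$ list the values of $\xi$ along the part $I$ of block $i$, with the values on spacers replaced by $0$.

By Lemma~\ref{lem:code}(b), every code word takes all values equally often, so $\langle\xi_{(i)},\Psi\rangle=\|\Psi\|^2$. By the same lemma and \eqref{eq:indep}, for $i\ne i'$ we have
\[
\langle\xi_{(i)},\xi_{(i')}\rangle=\sum_{v,v'}\lambda_{ii'}(v,v')\langle\psi_v,\psi_{v'}\rangle=\|\Psi\|^2+O(\eps).
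\]
Hence $\langle\xi_{(i)}-\Psi,\xi_{(i')}-\Psi\rangle=O(\eps)$. For weights $c_i\in[0,4/p']$ with sum at most $1$, this gives
\begin{equation}\label{eq:orth}
\Bigl\|\sum_{i<m'}c_i(\xi_{(i)}-\Psi)\Bigr\|^2=O(\eps+1/p')=O(\eps).
\end{equation}
Extend $\xi_{(i)}$ and $\Psi$ by $0$ to $[0,q')$. By \eqref{eq:good}, estimate \eqref{eq:orth} remains true if $\xi_{(i)}$ is replaced by the actual values of $\xi$ on block $i$. Taking $c_i=1/m'$, we get
\begin{equation}\label{eq:mean}
\|\bar\xi^{k+1}_w-\Psi\|=O(\sqrt\eps)\qquad\text{on }[0,q').
\end{equation}
Now split the sum in the claim into intervals of length $q'$. By \eqref{eq:orth} and \eqref{eq:mean}, a block more than $p'$ blocks away from both ends of $U'_w$ contributes $O(\eps)q'$. The $O(p')$ intervals near the ends contribute $O(p'q')=O(\eps)m'q'$ in total. This proves Claim 1.

\smallskip\noindent\textbf{Claim 2.} \emph{The numbers $M_k=\bigl(\sum_v\mu(X_k(U_v))\|\bar\xi^k_v\|^2\bigr)^{1/2}$ satisfy $\limsup_kM_k\le\|\E(\xi\mid G)\|_{L^2(\mu)}$.}

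For $k>K$, Claim 1 with $c_e=1/p$ for $-p<e\le0$ gives $\|\psi_v-\bar\xi^k_v\|=O(2^{-k})$ on $[0,\ell)$. Within a block, slots start at multiples of $q$. So \eqref{eq:mean} yields
\[
\Bigl\|\bar\xi^{k+1}_w-\sum_v\lambda_w(v)\bar\xi^k_v\Bigr\|=O(2^{-k}).
\]
Fix $L>K$. By induction on $k\ge L$, each $\bar\xi^k_v$ is within $O(2^{-L})$ of a $q_L$-periodic function, and hence of its orthogonal projection onto such functions. The value of this projection at $t$ is the average of $\xi$ over the floors of $U_v$ whose numbers are congruent to $t$ modulo $q_L$.

Replacing $\xi$ by $\xi^{[Q]}=\frac1Q\sum_{0\le a<Q}\xi\circ T^{aq_L}$ changes such an average by $O(Qq_L/q_k)$. By Jensen's inequality,
\[
M_k\le\|\xi^{[Q]}\|_{L^2(\mu)}+O(Qq_L/q_k)+O(2^{-L}).
\]
Since $\mu$ is ergodic, every $T^{q_L}$-invariant function is measurable with respect to the factor $\Z/q_L\Z$ of $G$. Let $k\to\infty$, then $Q\to\infty$ using the mean ergodic theorem, and then $L\to\infty$. Claim 2 follows.

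\smallskip\noindent\textbf{Claim 3.} \emph{Let $k>K$ and $n\ge1$, and let $W$ be a union of bricks of stage $k$. The integral of $\eta\cdot\xi\circ T^n$ over the $k$-displaced points of $W$ is $O(M_k+2^{-k})$.}

Consider occurrences $Z\subset W$ and $Z'$ of bricks of types $v$ and $v'$ such that $T^nZ$ meets $Z'$. For this pair, $s$ takes at most two values, since $|D-s\ell|<\ell$. Fix one of them with $(\beta,s)\ne(\alpha,0)$. By \eqref{eq:D}, the sum of $\eta(x)\xi(T^nx)$ over the corresponding $k$-displaced points is
\[
p^J\sum_t\eta^k_v(t)\sum_ec_e\,\xi^k_{v'}(t+D-s\ell+eq),\qquad c_e=p^{-J}\bigl|\{a:\Omega_\alpha(a)-\Omega_\beta(a+s)=e\}\bigr|.
\]
We have $c_e\le4/p$ by Lemma~\ref{lem:code}(a). By Claim 1 and the Cauchy--Schwarz inequality, the sum is at most $p^Jmq\,(\|\bar\xi^k_{v'}\|+O(2^{-k}))$ in absolute value. Here $p^Jmq$ is the number of $k$-good points in $Z'$, and each $Z'$ belongs to at most two pairs. Averaging along a typical orbit, we bound the integral by
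\[
4\sum_{v'}\mu(X_k(U_{v'}))\|\bar\xi^k_{v'}\|+O(2^{-k})\le4M_k+O(2^{-k}).
\]
This proves Claim 3.

\smallskip
Now let $n$ be large, and define $k$ by $m_kq_k/2\le n<m_{k+1}q_{k+1}/2$. Let
\[
A=\{x:\hgt_k(x)+n<|\tau_k(x)|\}.
\]
Outside a set of measure $O(\eps_k)$, the points $x$ and $T^nx$ are $k$-good and $\tau_{k+1}(x)$ is a long tile. We show that such an $x$ is $k$-displaced if and only if $x\notin A$.

Points of $A$ are clearly not $k$-displaced. Conversely, suppose that $x$ is not $k$-displaced. As no brick is repeated, $\tau_{k+1}(T^nx)=\tau_{k+1}(x)$ and $\Delta_{k+1}(x)=\Delta_k(x)$. So $n-\Delta_k(x)$ is the difference of two visiting times to the base of this tower. Since $|\Delta_k(x)|<m_kq_k\le q_{k+1}$, this difference is less than the height $m_{k+1}q_{k+1}$ in absolute value. It is therefore zero, which means that $x\in A$. By Claim 3, the integral of $\eta\cdot\xi\circ T^n$ over $X\setminus A$ is thus $O(M_k+2^{-k})$.

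If $x\in A$, then $x$ and $T^nx$ lie in different blocks of the same tile of level $k$, because $n\ge q_k$. So $x$ is $(k-1)$-displaced as soon as both points are $(k-1)$-good. The set $A$ is an initial segment of each tower of level $k$, so it agrees with a union of bricks of stage $k-1$ up to measure $O(\eps_{k-1})$. By Claim 3, the integral over $A$ is $O(M_{k-1}+2^{-k})$. Now \eqref{eq:goal} follows from Claim 2.
\end{proof}

\begin{cor}\label{cor:toeplitz}
Let $f(n)/n\to\infty$.
\begin{enumerate}
\item[(a)] For every infinite odometer $G$ there is a strictly ergodic Toeplitz subshift $X\subset\{0,1\}^{\Z}$ with maximal equicontinuous factor $G$, topological rank two and $P_X=o(f)$, which is not partially rigid and satisfies \eqref{eq:mixing}.
\item[(b)] Every Toeplitz system is strongly orbit equivalent to a Toeplitz subshift with $P_X=o(f)$ that has no partially rigid invariant measure, and whose ergodic measures satisfy \eqref{eq:mixing}. In particular, such subshifts realize every metrizable Choquet simplex.
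\item[(c)] If \eqref{eq:mixing} is dropped, then in (a) and (b) all invariant measures can instead be given any prescribed rate $\delta\in[0,1]$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:mixing} to $Y=G$ for (a), and to the given Toeplitz system for (b). In (a) the rank is exactly two, because an infinite subshift is not an odometer. Every metrizable Choquet simplex is the simplex of invariant measures of some Toeplitz system \cite{Dow91}. Part (c) is Theorem~\ref{thm:main}(v).
\end{proof}

\subsection{Optimality of the bounds}

By \cite[Theorem B]{Cre26}, every ergodic measure of a subshift with $\liminf P_X(n)/n<\infty$ is partially rigid. So the condition $f(n)/n\to\infty$ cannot be weakened. The next proposition concerns the rank. For related sufficient conditions for partial rigidity, see \cite{DMR25}.

\begin{prop}\label{prop:rank}
Let $X$ be given by a simple properly ordered diagram with at most $r$ vertices on each level.
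\begin{enumerate}
\item[(a)] If $X$ has $r$ distinct ergodic measures, then one of them is rigid.
\item[(b)] If on each level all towers have the same height, then $\delta(\mu)\ge2/(r(r+1))$ for every ergodic $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The measures $\mu_1,\dots,\mu_r$ are mutually singular, and all floors of a tower have the same measure. Therefore
\[
\sum_v\min\{\mu_i(X_n(v)),\mu_j(X_n(v))\}\to0\qquad\text{for }i\ne j.
\]
Choose $v_i(n)$ with $\mu_i(X_n(v_i(n)))\ge1/r$. For large $n$ these vertices are distinct, so they exhaust $V_n$. It follows that $\mu_i(X_n(v_i(n)))\to1$.

For some $i$, the tower of $v=v_i(n)$ has minimal height on its level for infinitely many $n$. For these $n$, the points of $X_n(v)$ whose next tower is not $X_n(v)$ have $\mu_i$-measure at most
\[
h_n(v)\sum_{w\ne v}\frac{\mu_i(X_n(w))}{h_n(w)}\le1-\mu_i(X_n(v)).
\]
So $\rho_{n,h_n(v)}(\mu_i)\to1$ along these $n$, and Lemma~\ref{lem:rho}(b) applies.

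(b) Let $h$ be the common height on level $n$. For every $x$, two of the points $x,T^hx,\dots,T^{rh}x$ lie in the same floor. By invariance, $\rho_{n,ah}(\mu)\ge2/(r(r+1))$ for some $1\le a\le r$. Apply Lemma~\ref{lem:rho}(b).
\end{proof}

\begin{rem}
Suppose that $Y$ has rank $r$ and $r$ ergodic measures. Such systems exist for every $r$, also with $G_Y$ infinite; take $r\times r$ incidence matrices with diagonal entries $4^n$ and all other entries $1$. By Proposition~\ref{prop:rank}(a), every system in the strong orbit equivalence class of $Y$ with no rigid ergodic measure has rank at least $r+1$. So Theorem~\ref{thm:main}(ii) is sharp for every finite value of $\rank Y$.
\end{rem}

\begin{rem}
Gao, Li, Peng and Sun \cite{GLPS25} found a Toeplitz subshift of rank two that has no diagram of rank two with towers of equal heights. By Proposition~\ref{prop:rank}(b), the subshifts of Corollary~\ref{cor:toeplitz}(a) have no such diagram of any finite rank.
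\end{rem}

\subsection{The possible rate functions}

\begin{thm}\label{thm:functions}
Let $Y$ be a Cantor minimal system whose set $\mathcal E$ of ergodic measures is $\sigma$-compact. For a function $\delta_0\colon\mathcal E\to[0,1]$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $c$, the set $\{\delta_0\ge c\}$ is a $G_\delta$ subset of $\mathcal E$.
\item[(b)] There are a Cantor minimal system $X$ and an affine homeomorphism $\mu\mapsto\mu^*$ of $\M(X)$ onto $\M(Y)$ such that $\delta(\mu)=\delta_0(\mu^*)$ for all ergodic $\mu$.
\item[(c)] Statement (b) holds with a subshift $X$ that is strongly orbit equivalent to $Y$ and satisfies (i)--(iii) of Theorem~\ref{thm:main}.
\end{enumerate}
In particular, if $\mathcal E$ is finite or countable, then every function $\delta_0$ occurs.
\end{thm}

\begin{proof}
Clearly (c) implies (b). By Lemma~\ref{lem:rho}, an ergodic measure has rate at least $c$ if and only if it belongs to the $G_\delta$ set
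\[
\bigcap_{k,N\ge1}\ \bigcup_{n\ge N}\{\rho_{k,n}>c-1/N\}.
\]
So (b) implies (a).

Assume (a). We first write $\delta_0$ as the upper limit of a sequence of continuous functions, by a classical argument. For dyadic $c\in(0,1]$ write $\{\delta_0\ge c\}=\bigcap_jO_{c,j}$, with open sets $O_{c,j}\subset\mathcal E$ decreasing in $j$. For $c\in2^{-j}\Z\cap(0,1]$, let $O'_{c,j}$ be the intersection of the sets $O_{c',j}$ over $c'\in2^{-j}\Z\cap(0,c]$. It is open and contains $\{\delta_0\ge c\}$.

Choose continuous functions $\chi_{c,j,i}\colon\mathcal E\to[0,1]$, $i\in\N$, which vanish outside $O'_{c,j}$, such that at each point of $O'_{c,j}$ only finitely many are non-zero and at least one equals $1$. Bump functions of the distance to the complement will do. Enumerate all the functions $c\,\chi_{c,j,i}$ as a sequence $(\chi_k)$.

Let $\nu\in\mathcal E$ and let $c\in(0,1]$ be dyadic. If $c\le\delta_0(\nu)$, then $\chi_k(\nu)=c$ for infinitely many $k$. If $c>\delta_0(\nu)$, then for large $j$ the point $\nu$ lies in no $O'_{c',j}$ with $c'\ge c$, so $\chi_k(\nu)\ge c$ for only finitely many $k$. Hence $\limsup_k\chi_k=\delta_0$.

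Write $\mathcal E$ as an increasing union of compact sets $\mathcal E_k$. A continuous function on a compact set of extreme points of a Choquet simplex extends to a continuous affine function with the same bounds \cite[Section II.3]{Alf71}. Let $\phi_k\colon\M(Y)\to[0,1]$ be such an extension of $\chi_k|_{\mathcal E_k}$. Then $\limsup_k\phi_k=\delta_0$ on $\mathcal E$, and Theorem~\ref{thm:main} gives (c).

The last assertion holds because every subset of a countable metric space is $G_\delta$.
\end{proof}

\section{Open problems}\label{sec:OP}

\begin{enumerate}
\item Which rate functions occur if the set of ergodic measures is not $\sigma$-compact? Theorem~\ref{thm:main} realizes all upper limits of sequences of continuous affine functions with values in $[0,1]$. Lemma~\ref{lem:rho} shows that every rate function is a decreasing limit of such upper limits.
\item Does Theorem~\ref{thm:mixing} hold when $G_Y$ is finite? Our proof uses that all slots have the same length, which fails in that case.
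\item Which numbers in $(0,1]$ are the rates of Toeplitz subshifts with $P_X(n)=O(n)$?
\end{enumerate}

\end{document}
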